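\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assu}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb E}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Fs}{\mathcal F}
\newcommand{\Ms}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\amin}{\alpha_{\min}}

\title[The coagulation limit for structured coalescents]{A short proof of the coagulation limit for structured coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $N_K$ lineages spread over $d$ colonies. Let pairs in the same colony merge at a constant rate, and let lineages migrate at rates of order $K$. Cordero, Mellis and Schertzer showed that, on the time scale $1/K$, the empirical measures of the block configurations converge to the solution of a $d$-dimensional coagulation equation, both when $N_K$ is of order $K$ and when $N_K\gg K$.

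We give a short proof of these results. The integrals of $1-e^{-\lambda\cdot x}$ against the empirical measures stay bounded in both regimes, and they solve a closed Riccati system up to an error of order $K^{-1/2}$. Gronwall's lemma gives their limit, and a first-moment bound gives the limit of the number of blocks. Existence and uniqueness for the coagulation equation, and its representation by multi-type branching processes, follow from the same system.
\end{abstract}

\maketitle

\noindent{\slshape\bfseries MSC 2020.} Primary: 60J90; Secondary: 60F17; 60G57; 60J80

\smallskip
\noindent{\slshape\bfseries Keywords.} Structured coalescent; coagulation equations; Laplace exponents; Riccati equations; multi-type branching processes

\section{Introduction}

At small times, the block sizes of Kingman's coalescent are governed by Smoluchowski's coagulation equation with constant kernel, whose solutions are in turn related to branching processes \cite{Aldous,Norris,BLG}. Results of this type link a stochastic genealogy to a deterministic equation, and they have been extended to richer models such as the nested coalescent \cite{LS}.

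In the structured coalescent \cite{Notohara}, lineages move between $d$ colonies and can merge only when they share a colony. If the migration rates are of order $K\to\infty$ and the sample size is fixed, the structure averages out \cite{NK}. Cordero, Mellis and Schertzer \cite{CMS} showed that it survives when the sample size $N_K$ is of order $K$ (critical sampling) or much larger than $K$ (large sampling). In both cases the empirical measures of the block configurations converge to the solution of a system of coagulation equations coupled by migration.

Their proof, the only one that we know of, is by compactness. It combines an expansion of the generator, moment bounds on block sizes, a coupling with two Kingman coalescents, and tightness in a space of measure-valued paths. In the large sampling regime the total mass diverges at time $0$. The limit is then extracted on intervals $[\varepsilon,T]$, and its initial condition is recovered by splitting the blocks into mono-chromatic and poly-chromatic parts.

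In this note we prove the same theorems without any of these steps. We test the finite system against $f_\lambda(x)=1-e^{-\lambda\cdot x}$. The resulting $d$-dimensional process is bounded uniformly in $K$, from time $0$ on and however large the sample is, and it solves an ordinary differential equation up to a small error. The singular initial condition thus becomes an ordinary initial value. The only further point is to show that, for large samples, the limit has no mass at the origin, where $f_\lambda$ vanishes. This follows from a bound on the expected number of blocks.

The tools are classical. That $f_\lambda$ turns the constant-kernel equation into a Riccati equation is the basis of the theory of Menon and Pego \cite[Sec.~2]{MP}; see also \cite{ILP}. The multi-type Riccati system appears in \cite[Sec.~2.5]{CMS}, where it is applied to the limiting equation to obtain uniqueness and the stochastic representation. Our point is to apply it before passing to the limit. The martingale and Gronwall argument is Kurtz's \cite{Kurtz,DN}. For stochastic coagulation, subadditive test functions give a priori bounds in \cite{Norris}, and a direct comparison with Smoluchowski's equation, in a different distance, is made in \cite{CF}. Comparing the number of blocks with a differential equation started from infinity is a standard way to study coming down from infinity; see \cite{BBL} for one type and \cite{JKR,Sreedhar} for several.

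Section~\ref{secmodel} describes the model and states the results. Section~\ref{seclaplace} contains the arguments common to both regimes, and Section~\ref{secproofs} completes the proofs of convergence. The stochastic representations are derived in Appendix~\ref{secrep}. No result of \cite{CMS} is used.

\section{Model and main results}\label{secmodel}

We write $[d]=\{1,\dots,d\}$, $\Rb_+=[0,\infty)$, $|y|=\sum_i|y_i|$, and $(e_i)_{i\in[d]}$ for the canonical basis of $\Rb^d$. Inequalities between vectors hold coordinatewise. The space $\Ms_f$ of finite measures on $\Rb_+^d$ carries the weak topology, $\star$ denotes convolution, and $\langle\eta,f\rangle=\int f\,\dd\eta$. For $p\in\Ms_f^d$ we set $\langle p,f\rangle=(\langle p_i,f\rangle)_{i\in[d]}$.

\subsection{The model}
Fix $\alpha\in\Rb_+^d$ and a primitive matrix $(w_{i,j})_{i,j\in[d]}$ with nonnegative entries. Set $w_i=\sum_{j\ne i}w_{i,j}$, $\amax=\max_i\alpha_i$ and $\amin=\min_i\alpha_i$.

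Each of $N_K$ individuals is sampled in one of the $d$ colonies, which we call its \emph{color}. The structured coalescent is a Markov chain whose state is a partition of the sample into blocks, each located in a colony. We write $\Pi_i^K(t)$ for the set of blocks in colony $i$ at time $t$, and $L_i^K(t)$ for their number. Initially every individual is a singleton in the colony of its color. The transitions are the following.
\begin{enumerate}
\item Each block in colony $i$ moves to colony $j\ne i$ at rate $Kw_{i,j}$.
\item Each pair of blocks in colony $i$ merges, and stays in $i$, at rate $\alpha_i$.
\end{enumerate}

\begin{assu}\label{assu}
There is $\beta\in\Rb_+^d$ such that $L_i^K(0)/N_K\to\beta_i$ as $K\to\infty$, for all $i\in[d]$. In particular, $|\beta|=1$.
\end{assu}

This assumption is in force throughout.

\subsection{The empirical measure}
Let $\gamma_K=N_K/K$. We consider two regimes, each with a scale $s_K$ for the blocks and a time interval $J$.
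\begin{enumerate}
\item \emph{Critical sampling}: $\gamma_K\to c\in(0,\infty)$. Here $s_K=1$ and $J=[0,\infty)$.
\item \emph{Large sampling}: $\gamma_K\to\infty$. Here $s_K=\gamma_K$ and $J=(0,\infty)$.
\end{enumerate}
The \emph{configuration} $k(b)\in\Nb_0^d$ of a block $b$ counts its elements of each color. We study $\mu^K=(\mu_i^K)_{i\in[d]}$, where
\[
\mu_i^K(t)=\frac1K\sum_{b\in\Pi_i^K(t/K)}\delta_{k(b)/s_K},\qquad t\ge0.
\]

\subsection{Convergence}
The limit solves the coagulation equation
\begin{equation}\label{SE}
\partial_tu_i=\Cs_i(u)\coloneqq\alpha_i\Big(\frac12\,u_i\star u_i-\langle u_i,1\rangle u_i\Big)+\sum_{j\ne i}\big(w_{j,i}u_j-w_{i,j}u_i\big),\qquad i\in[d].
\end{equation}
A \emph{weak solution} on $J$ is a continuous map $u:J\to\Ms_f^d$ such that
\begin{equation}\label{weak}
\langle u(t),f\rangle-\langle u(s),f\rangle=\int_s^t\langle\Cs(u(\sigma)),f\rangle\,\dd\sigma
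\quad\text{for all $s<t$ in $J$ and $f\in C_b(\Rb_+^d)$.}
\end{equation}
For processes $X^K$ with values in $\Rb^d$ or $\Ms_f^d$ and a continuous deterministic path $x$, we say that $X^K\to x$ \emph{on $J$} if
\[
\sup_{t\in[t_0,T]}\operatorname{dist}\big(X^K(t),x(t)\big)\xrightarrow[K\to\infty]{}0\quad\text{in probability, for every }[t_0,T]\subset J.
\]
Here $\operatorname{dist}$ is any metric inducing the topology. This implies convergence in law in the Skorokhod space over $[t_0,T]$, which is the form of convergence in \cite{CMS}. The next two statements are the main results of that paper \cite[Thms.~2.4 and~2.5]{CMS}.

\begin{theorem}[Critical sampling]\label{theocrit}
Suppose that $\gamma_K\to c\in(0,\infty)$. Then \eqref{SE} has a unique weak solution $u$ on $[0,\infty)$ with
\begin{equation}\label{ICcrit}
u_i(0)=c\beta_i\delta_{e_i},\qquad i\in[d],
\end{equation}
and $\mu^K\to u$ on $[0,\infty)$. The measures $u_i(t)$ are carried by $\Nb_0^d\setminus\{0\}$. Their weights $u_i(t,n)$ form the unique nonnegative summable solution of the discrete coagulation equation, that is, of \eqref{SE} and \eqref{ICcrit} evaluated at each $n\in\Nb_0^d\setminus\{0\}$.
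\end{theorem}

\begin{theorem}[Large sampling]\label{theolarge}
Suppose that $\gamma_K\to\infty$ and $\amin>0$. Then \eqref{SE} has a unique weak solution $u$ on $(0,\infty)$ with
\begin{equation}\label{IClarge}
\lim_{t\downarrow0}\int_{\Rb_+^d}\big(1-e^{-\lambda\cdot x}\big)\,u_i(t,\dd x)=\lambda_i\beta_i,\qquad\lambda\in(0,\infty)^d,\ i\in[d],
\end{equation}
and $\mu^K\to u$ on $(0,\infty)$. The measures $u_i(t)$ have no atom at $0$.
\end{theorem}

\begin{remark}
The condition $\amin>0$ is implicit in \cite{CMS}, where the moment bounds rely on it. It is also necessary: without it, no weak solution satisfies \eqref{IClarge} (see Remark~\ref{remalpha}). In both theorems some of the $\beta_i$ may vanish.
\end{remark}

\subsection{Stochastic representation}
We also recover the two representations \cite[Thms.~2.7 and~2.9]{CMS}. For these, assume that all $\beta_i$ are positive and set $q_{i,j}=w_{j,i}\beta_j/\beta_i$.

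\begin{theorem}\label{replarge}
In the setting of Theorem~\ref{theolarge}, let $Z$ be the $\Rb_+^d$-valued Feller diffusion
\begin{equation}\label{feller}
\dd Z_i=\sqrt{\alpha_i\beta_iZ_i}\,\dd B_i+\Big(\sum_{j\ne i}q_{j,i}Z_j-w_iZ_i\Big)\dd t,\qquad i\in[d],
\end{equation}
where $B_1,\dots,B_d$ are independent Brownian motions. For $t>0$ and Borel sets $A\subset\Rb_+^d\setminus\{0\}$, the entrance law $Q_i(t,A)=\lim_{x\downarrow0}x^{-1}\Pb_{xe_i}(Z(t)\in A)$ exists, and $u_i(t,A)=\beta_iQ_i(t,A)$.
\end{theorem}

The diffusion displayed in \cite{CMS} has $q_{i,j}$ in place of $q_{j,i}$. The branching mechanism given there agrees with ours, and it corresponds to the drift in \eqref{feller}.

\begin{theorem}\label{repcrit}
In the setting of Theorem~\ref{theocrit}, suppose that
\[
d_i\coloneqq\frac{c\alpha_i\beta_i}2+w_i-\sum_{j\ne i}q_{i,j}\ge0,\qquad i\in[d].
\]
Let $Z$ be the multi-type branching process in which a particle of type $i$ splits in two at rate $c\alpha_i\beta_i/2$, dies at rate $d_i$, and switches to type $j\neq i$ at rate $q_{i,j}$. Then $u_i(t,n)=c\beta_i\Pb_{e_i}(Z(t)=n)$ for all $t\ge0$ and $n\in\Nb_0^d\setminus\{0\}$.
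\end{theorem}

\subsection{Proof strategy for the main results}
We only use the test functions in
\[
\Fs=\{f_\lambda:\lambda\in\Rb_+^d\}\cup\{1\},\qquad f_\lambda(x)=1-e^{-\lambda\cdot x}.
\]
Every $f\in\Fs$ takes values in $[0,1]$ and satisfies
\begin{equation}\label{key}
f(x+y)-f(x)-f(y)=-f(x)f(y).
\end{equation}
As a result, $\langle\mu^K,f\rangle$ follows a closed differential equation from any time at which its value converges (Proposition~\ref{propfluid}). Time $0$ is such a time, except for $f=1$ in the large sampling regime, which is treated in Proposition~\ref{propmass}. The continuity theorem for Laplace transforms then yields both the limit and the convergence (Proposition~\ref{propmeasures}).

It may help to see why large samples cause no difficulty for $f_\lambda$. Mark each individual of color $j$ independently with probability $1-e^{-\lambda_j/s_K}$. Then $f_\lambda(k(b)/s_K)$ is the probability that the block $b$ contains a mark. Thus $K\langle\mu_i^K,f_\lambda\rangle$ counts, on average, the lineages of a subsample whose size is $O(K)$ in both regimes.

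\section{Convergence of the Laplace exponents}\label{seclaplace}

\subsection{The Riccati system}
Consider the equation
\begin{equation}\label{ode}
y'=G(y),\qquad G_i(y)=-\frac{\alpha_i}2y_i^2+\sum_{j\ne i}\big(w_{j,i}y_j-w_{i,j}y_i\big).
\end{equation}
The field $G$ is locally Lipschitz, $G_i(y)\ge0$ if $y\ge0$ and $y_i=0$, and $\sum_iG_i(y)=-\frac12\sum_i\alpha_iy_i^2\le0$. Hence, for each $a\in\Rb_+^d$, the solution $\Phi_t(a)$ started from $a$ exists for all $t\ge0$, stays in $\Rb_+^d$, and satisfies $|\Phi_t(a)|\le|a|$. It is continuous in $(t,a)$.

\begin{lemma}\label{lemweak}
A continuous map $u:J\to\Ms_f^d$ is a weak solution of \eqref{SE} if and only if $t\mapsto\langle u(t),f\rangle$ solves \eqref{ode} on $J$ for every $f\in\Fs$.
\end{lemma}

\begin{proof}
By \eqref{key}, $\langle\Cs(p),f\rangle=G(\langle p,f\rangle)$ for $p\in\Ms_f^d$ and $f\in\Fs$. So the condition says that \eqref{weak} holds for all $f\in\Fs$. If it does, the finite signed measures $u_i(t)-u_i(s)$ and $\int_s^t\Cs_i(u(\sigma))\,\dd\sigma$ have the same Laplace transform, and are therefore equal.
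\end{proof}

\subsection{The action of the generator}
The finite system obeys the same equation, up to small errors.

\begin{lemma}\label{lemgen}
Let $f\in\Fs$ and $V(t)=\langle\mu^K(t),f\rangle$. Then $|V|$ is nonincreasing, and
\begin{equation}\label{dynkin}
V(t)=V(0)+\int_0^t\big(G(V(\sigma))+R(\sigma)\big)\,\dd\sigma+M(t),\qquad0\le R\le\frac{\amax}{2K}\,V,
\end{equation}
where $M$ is a martingale whose predictable quadratic variations satisfy
\begin{equation}\label{qv}
\frac{\dd}{\dd t}\sum_i\langle M_i\rangle_t\le\frac1K\sum_i\Big(2w_iV_i(t)+\frac{\alpha_i}2V_i(t)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $f_b=f(k(b)/s_K)$, so that $V_i=K^{-1}\sum_bf_b$, where the sum is over the blocks in colony $i$. After the time change, and by \eqref{key}, the transitions act on $V$ as follows:
\[
\begin{array}{lll}
\text{$b$ moves from $i$ to $j$:}&\text{rate }w_{i,j},&\text{jump }f_b\,(e_j-e_i)/K;\\[3pt]
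\text{$b$ and $b'$ merge in $i$:}&\text{rate }\alpha_i/K,&\text{jump }-f_bf_{b'}\,e_i/K.
\end{array}
\]
Neither increases $|V|$. The chain has finitely many states, so Dynkin's formula applies. In the drift of $V_i$, migrations contribute the linear part of $G_i(V)$, and mergers contribute
\[
-\frac{\alpha_i}{K^2}\sum_{\{b,b'\}}f_bf_{b'}=-\frac{\alpha_i}2V_i^2+R_i,\qquad R_i=\frac{\alpha_i}{2K^2}\sum_bf_b^2.
\]
Since $0\le f_b^2\le f_b$, this gives \eqref{dynkin}. The left side of \eqref{qv} is the sum, over all transitions, of the rate times the squared Euclidean norm of the jump. It equals
\[
\sum_i\Big(\frac{2w_i}{K^2}\sum_bf_b^2+\frac{\alpha_i}{K^3}\sum_{\{b,b'\}}f_b^2f_{b'}^2\Big),
\]
and $f_b^2\le f_b$ gives \eqref{qv}.
\end{proof}

\begin{proposition}\label{propfluid}
Let $f\in\Fs$, $s\ge0$ and $a\in\Rb_+^d$. If $\langle\mu^K(s),f\rangle\to a$ in probability, then $\langle\mu^K(s+\cdot),f\rangle\to\Phi_\cdot(a)$ on $[0,\infty)$.
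\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{lemgen} and fix $T>0$. The event $A=\{|V(s)|\le|a|+1\}$ is determined at time $s$, and $\Pb(A)\to1$. On $A$, both $V(s+t)$ and $\Phi_t(a)$ stay in the ball $\{|y|\le|a|+1\}$, where $G$ has a Lipschitz constant $\Lambda$. By \eqref{dynkin} and Gronwall's lemma, on $A$,
\[
\sup_{t\le T}|V(s+t)-\Phi_t(a)|\le e^{\Lambda T}\Big(|V(s)-a|+\frac{\amax(|a|+1)T}{2K}+M^*\Big),
\]
where $M^*=\sup_{t\le T}|M(s+t)-M(s)|$. By \eqref{qv} and Doob's inequality, $\Eb[\mathbf 1_A(M^*)^2]=O(1/K)$. So the right side tends to $0$ in probability.
\end{proof}

At time $0$ we have $\langle\mu_i^K(0),f_\lambda\rangle=\frac{L_i^K(0)}{N_K}\,\gamma_K(1-e^{-\lambda_i/s_K})$, which converges to
\[
a_i(\lambda)\coloneqq
\begin{cases}
c\beta_i(1-e^{-\lambda_i})&\text{for critical sampling},\\
\beta_i\lambda_i&\text{for large sampling}.
\end{cases}
\]
Therefore, in both regimes and for every $\lambda\in\Rb_+^d$,
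\begin{equation}\label{exponents}
\langle\mu^K(\cdot),f_\lambda\rangle\to\Phi_\cdot(a(\lambda))\quad\text{on }[0,\infty).
\end{equation}

\subsection{From Laplace exponents to measures}
We use the continuity theorem in the following form. If the Laplace transforms of $\eta_n\in\Ms_f$ converge pointwise on $\Rb_+^d$ to a function that is continuous at $0$, then this function is the Laplace transform of a unique $\eta\in\Ms_f$, and $\eta_n\to\eta$. For probability measures this is \cite[Thm.~5.22]{Kallenberg}. The general case follows by normalizing, since the total masses converge.

\begin{proposition}\label{propmeasures}
Suppose that $\langle\mu^K,1\rangle\to\rho$ on $J$, where $\rho$ solves \eqref{ode} on $J$. Then $\mu^K\to u$ on $J$, where $u$ is a weak solution of \eqref{SE} and
\begin{equation}\label{limit}
\langle u(t),1\rangle=\rho(t),\qquad\langle u(t),f_\lambda\rangle=\Phi_t(a(\lambda)),\qquad t\in J,\ \lambda\in\Rb_+^d.
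\end{equation}
\end{proposition}

\begin{proof}
The function $\ell(t,\lambda)=\rho(t)-\Phi_t(a(\lambda))$ is continuous on $J\times\Rb_+^d$, and $\ell(t,0)=\rho(t)$. By \eqref{exponents}, the Laplace transforms $\ell^K(t,\lambda)=\langle\mu^K(t),1-f_\lambda\rangle$ satisfy $\ell^K(\cdot,\lambda)\to\ell(\cdot,\lambda)$ on $J$ for each $\lambda$. Realize all the processes on one probability space. Any sequence $K\to\infty$ then has a subsequence along which, almost surely, this convergence holds locally uniformly in $t$ for all rational $\lambda$.

Fix such a subsequence and such an outcome, and let $t_K\to t$ in $J$. Then $\ell^K(t_K,\lambda)\to\ell(t,\lambda)$ for rational $\lambda$. This extends to all $\lambda\in\Rb_+^d$, because $\ell^K$ is monotone in $\lambda$ and $\ell$ is continuous. By the continuity theorem, $\ell_i(t,\cdot)$ is the Laplace transform of some $u_i(t)\in\Ms_f$, which is thus deterministic, and $\mu^K(t_K)\to u(t)$. The same theorem shows that $u$ is continuous. Since $(t_K)$ was arbitrary, the convergence is locally uniform along the subsequence. Hence $\mu^K\to u$ on $J$. Finally, \eqref{limit} holds by construction, so $u$ is a weak solution by Lemma~\ref{lemweak}.
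\end{proof}

\section{Proofs of Theorems~\ref{theocrit} and~\ref{theolarge}}\label{secproofs}

\subsection{The critical sampling case}

\begin{proof}[Proof of Theorem~\ref{theocrit}]
Here $\langle\mu^K(0),1\rangle\to c\beta$, so $\langle\mu^K,1\rangle\to\Phi_\cdot(c\beta)$ on $[0,\infty)$ by Proposition~\ref{propfluid}. Proposition~\ref{propmeasures} gives the convergence to a weak solution $u$, and \eqref{limit} at $t=0$ gives \eqref{ICcrit}. By Lemma~\ref{lemweak}, any weak solution with this initial condition satisfies \eqref{limit} with $\rho(t)=\Phi_t(c\beta)$. This determines its Laplace transform and proves uniqueness.

It remains to pass to the discrete formulation. The closed set $\Nb_0^d\setminus\{0\}$ carries $\mu_i^K(t)$, and hence $u_i(t)$. Taking in \eqref{weak} a function $f$ that coincides on $\Nb_0^d$ with the indicator of $n$ gives the discrete equation. Conversely, take a nonnegative summable solution of the discrete equation. Summing the equation over $i$ and over $|n|\le N$ gives a nonpositive derivative for every $N$, so the total mass is at most $c$. We may therefore integrate in time and sum against any bounded $f$, which gives \eqref{weak}.
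\end{proof}

\subsection{The large sampling case}
Assume now that $\gamma_K\to\infty$ and $\amin>0$. Write $f_r$ for $f_{(r,\dots,r)}$, and note that $a(r,\dots,r)=r\beta$. The total mass will be described by the solution of \eqref{ode} started from infinity.

\begin{lemma}[Maximal solution]\label{lemmax}
For $t>0$, $\Phi_t(r\beta)$ increases to a finite limit $\rho(t)$ as $r\to\infty$, and $\rho$ solves \eqref{ode} on $(0,\infty)$. Every $C^1$ function $y:(0,\infty)\to\Rb_+^d$ with $y'\le G(y)$ satisfies $y\le\rho$.
\end{lemma}

\begin{proposition}[Total mass]\label{propmass}
We have $\langle\mu^K,1\rangle\to\rho$ on $(0,\infty)$.
\end{proposition}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{theolarge}]
Propositions~\ref{propmass} and~\ref{propmeasures} give the convergence to a weak solution $u$ satisfying \eqref{limit}. Letting $t\downarrow0$ in \eqref{limit} gives \eqref{IClarge}. Moreover, $u(t,\{0\})=\lim_{r\to\infty}\langle u(t),1-f_r\rangle=0$ by the definition of $\rho$.

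Let $\tilde u$ be any weak solution satisfying \eqref{IClarge}. By Lemma~\ref{lemweak}, for $\lambda\in(0,\infty)^d$ and $0<s<t$,
\[
\langle\tilde u(t),f_\lambda\rangle=\Phi_{t-s}\big(\langle\tilde u(s),f_\lambda\rangle\big)\xrightarrow[s\downarrow0]{}\Phi_t(a(\lambda)).
\]
In particular, $\langle\tilde u(t),1\rangle\ge\Phi_t(r\beta)$ for all $r$, so $\langle\tilde u,1\rangle\ge\rho$. Since $\langle\tilde u,1\rangle$ solves \eqref{ode}, Lemma~\ref{lemmax} gives the reverse inequality. Thus $\tilde u(t)$ and $u(t)$ have the same Laplace transform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmax}]
\emph{Step 1: comparison.} Let $y$ and $z$ be nonnegative $C^1$ functions on $[0,\infty)$ with $y'\le G(y)$, $z'=G(z)$ and $y(0)\le z(0)$. Then $y\le z$. This is Kamke's comparison principle (see \cite[Chap.~3]{Smith}), and here is a direct proof. Set $x=y-z$ and $I=I(t)=\{i:x_i(t)>0\}$. The function $\sum_ix_i^+$ is locally Lipschitz and vanishes at $0$. For almost every $t$, its derivative is
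\[
\sum_{i\in I}x_i'\le\sum_{i\in I}\big(G_i(y)-G_i(z)\big)\le\sum_{i\in I}\sum_{j\notin I}\big(w_{j,i}x_j-w_{i,j}x_i\big)\le0,
\]
because $y_i^2\ge z_i^2$ for $i\in I$ and the migration terms within $I$ cancel.

\emph{Step 2: construction of $\rho$.} By Step~1, $\Phi_t(r\beta)$ is nondecreasing in $r$. Nonnegative solutions of \eqref{ode} satisfy $|y|'\le-\frac{\amin}{2d}|y|^2$ by Cauchy--Schwarz, so $|\Phi_t(r\beta)|\le2d/(\amin t)$. Hence $\rho(t)$ is finite. Letting $r\to\infty$ in $\Phi_{s+t}(r\beta)=\Phi_t(\Phi_s(r\beta))$ gives $\rho(s+t)=\Phi_t(\rho(s))$ for $s>0$, so $\rho$ solves \eqref{ode}.

\emph{Step 3: every coordinate of $\rho$ tends to infinity at $0$.} Since $\liminf_{t\downarrow0}\rho(t)\ge r\beta$ for all $r$, this is immediate if all $\beta_i$ are positive. In general, it shows that the set $I$ of indices $i$ for which $\rho_i$ is unbounded on $(0,1]$ is nonempty. By \eqref{ode}, $\rho_i'\ge-C(1+\rho_i)^2$ for some $C>0$, that is, $\big(1/(1+\rho_i)\big)'\le C$. For $i\in I$, integrate from $s$ to $t$ and let $s\downarrow0$ along a sequence with $\rho_i(s)\to\infty$. We get
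\[
1+\rho_i(t)\ge\frac1{Ct},\qquad t>0,\ i\in I.
\]
If $I\ne[d]$, primitivity gives $i\in I$ and $j\notin I$ with $w_{i,j}>0$. Then $\rho_j'(t)\ge w_{i,j}/(Ct)-C'$ on $(0,1]$ for some constant $C'$. This contradicts the boundedness of $\rho_j$, since $1/t$ is not integrable at $0$. So $I=[d]$.

\emph{Step 4: maximality.} Let $y$ be as in the statement and $s>0$. By Step~3 there is $s'\in(0,s)$ with $y(s)\le\rho(s')$. By Step~1, $y(s+t)\le\rho(s'+t)$ for all $t>0$. Now let $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmass}]
Let $X=\langle\mu^K,1\rangle$, $m=\Eb[X]$ and $\kappa=\amax/(2K)$. Each $G_i$ is concave, so \eqref{dynkin} and Jensen's inequality give $m'\le G(m)+\kappa m$. Hence $y(t)=e^{-\kappa t}m(t)$ satisfies $y'\le e^{-\kappa t}G(m)\le G(y)$, and Lemma~\ref{lemmax} yields
\begin{equation}\label{upper}
m(t)\le e^{\kappa t}\rho(t),\qquad t>0.
\end{equation}

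Fix $s>0$. For every $r$ we have $X(s)\ge\langle\mu^K(s),f_r\rangle$, and the right side tends to $\Phi_s(r\beta)$ in probability by \eqref{exponents}. As $r$ is arbitrary, $(\rho_i(s)-X_i(s))^+\to0$ in probability, and also in mean because it is bounded. Together with \eqref{upper}, this gives
\[
\Eb\big|X_i(s)-\rho_i(s)\big|=m_i(s)-\rho_i(s)+2\,\Eb\big[(\rho_i(s)-X_i(s))^+\big]\xrightarrow[K\to\infty]{}0.
\]
Proposition~\ref{propfluid}, applied with $f=1$ at time $s$, now shows that $X\to\rho$ on $[s,\infty)$.
\end{proof}

\begin{remark}\label{remalpha}
Let $\alpha\in\Rb_+^d$ be arbitrary, and suppose that a weak solution satisfies \eqref{IClarge}. Its total mass $y$ solves \eqref{ode} and is unbounded near $0$. Step~3 above uses nothing else, so every $y_i$ tends to infinity at $0$. If $\alpha_i=0$, however, then $e^{w_it}y_i(t)$ is nondecreasing, and hence bounded near $0$. So $\amin>0$.
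\end{remark}

\appendix
\section{Proofs of the stochastic representations}\label{secrep}

As in \cite{CMS}, we recognize \eqref{ode} as the backward equation of a branching process.

\begin{proof}[Proof of Theorem~\ref{replarge}]
Fix $\lambda\in\Rb_+^d$ and set $h_i(t)=\langle u_i(t),f_\lambda\rangle/\beta_i$, with $h(0)=\lambda$. By \eqref{limit},
\[
h_i'=-\frac{\alpha_i\beta_i}2h_i^2+\sum_{j\ne i}q_{i,j}h_j-w_ih_i.
\]
By It\^o's formula and \eqref{feller}, $\exp(-Z(s)\cdot h(t-s))$, $s\in[0,t]$, is a local martingale. It is bounded, so
\[
\Eb_{xe_i}\big[e^{-\lambda\cdot Z(t)}\big]=e^{-xh_i(t)}=\exp\Big(-\frac x{\beta_i}\langle u_i(t),f_\lambda\rangle\Big).
\]
Thus, under $\Pb_{xe_i}$, the vector $Z(t)$ is compound Poisson with the finite intensity measure $xu_i(t)/\beta_i$. For $0\notin A$ it follows that $\Pb_{xe_i}(Z(t)\in A)=xu_i(t,A)/\beta_i+O(x^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repcrit}]
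Fix $\lambda\in\Rb_+^d$ and set $h_i(t)=\Eb_{e_i}[f_\lambda(Z(t))]$. Conditioning on the first transition and using the branching property gives the backward equation
\begin{align*}
h_i'&=\frac{c\alpha_i\beta_i}2h_i(1-h_i)-d_ih_i+\sum_{j\ne i}q_{i,j}(h_j-h_i)\\
&=-\frac{c\alpha_i\beta_i}2h_i^2+\sum_{j\ne i}q_{i,j}h_j-w_ih_i.
\end{align*}
So $(c\beta_ih_i)_{i\in[d]}$ solves \eqref{ode} with initial value $a(\lambda)$, and \eqref{limit} gives $\langle u_i(t),f_\lambda\rangle=c\beta_i\Eb_{e_i}[f_\lambda(Z(t))]$. Letting all coordinates of $\lambda$ tend to infinity shows that the restrictions of $u_i(t)$ and $c\beta_i\Pb_{e_i}(Z(t)\in\cdot\,)$ to $\Nb_0^d\setminus\{0\}$ have the same total mass. They therefore have the same Laplace transform, and coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~J. Aldous. Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. \emph{Bernoulli}, 5:3--48, 1999.

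\bibitem{BBL} J.~Berestycki, N.~Berestycki, and V.~Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.}, 38:207--233, 2010.

\bibitem{BLG} J.~Bertoin and J.-F. Le~Gall. Stochastic flows associated to coalescent processes III: limit theorems. \emph{Illinois J. Math.}, 50:147--181, 2006.

\bibitem{CF} E.~Cepeda and N.~Fournier. Smoluchowski's equation: rate of convergence of the Marcus--Lushnikov process. \emph{Stochastic Process. Appl.}, 121:1411--1444, 2011.

\bibitem{CMS} F.~Cordero, S.-M. Mellis, and E.~Schertzer. Structured coalescents, coagulation equations and multi-type branching processes. arXiv:2505.09400, 2025.

\bibitem{DN} R.~W.~R. Darling and J.~R. Norris. Differential equation approximations for Markov chains. \emph{Probab. Surv.}, 5:37--79, 2008.

\bibitem{ILP} G.~Iyer, N.~Leger, and R.~L. Pego. Coagulation and universal scaling limits for critical Galton--Watson processes. arXiv:1610.04647, 2016.

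\bibitem{JKR} S.~G.~G. Johnston, A.~E. Kyprianou, and T.~Rogers. Multitype $\Lambda$-coalescents. arXiv:2103.14638, 2021.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem{Kurtz} T.~G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.}, 7:49--58, 1970.

\bibitem{LS} A.~Lambert and E.~Schertzer. Coagulation-transport equations and the nested coalescents. \emph{Probab. Theory Related Fields}, 176:77--147, 2020.

\bibitem{MP} G.~Menon and R.~L. Pego. Approach to self-similarity in Smoluchowski's coagulation equations. \emph{Comm. Pure Appl. Math.}, 57:1197--1232, 2004.

\bibitem{NK} M.~Nordborg and S.~M. Krone. Separation of time scales and convergence to the coalescent in structured populations. In \emph{Modern Developments in Theoretical Population Genetics}, pages 194--232. Oxford University Press, 2002.

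\bibitem{Norris} J.~R. Norris. Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. \emph{Ann. Appl. Probab.}, 9:78--109, 1999.

\bibitem{Notohara} M.~Notohara. The coalescent and the genealogical process in geographically structured population. \emph{J. Math. Biol.}, 29:59--75, 1990.

\bibitem{Smith} H.~L. Smith. \emph{Monotone Dynamical Systems}. American Mathematical Society, 1995.

\bibitem{Sreedhar} V.~Sreedhar. Coming down from infinity for coordinated particle systems. arXiv:2506.15736, 2025.

\end{thebibliography}

\end{document}
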